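# An elementary proof of the Esposito–Morlando theorem on the N-Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito and Morlando proved a concentration–compactness theorem for $-\Delta_Nu=Ve^u$, with exact quantization of the interior masses and, for constant boundary values, no boundary blow-up. We give a short proof of the full theorem that quotes nothing beyond Sobolev's and Morrey's inequalities. Interior and boundary points are treated by one computation. We also give a short derivation of their existence theorem.

## 1. Introduction

Let $N\ge2$, let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^2$ boundary, and let $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. Put
$$\sigma=|\mathbb S^{N-1}|=N|B_1|,\qquad \beta_N=\frac{N^2}{N-1},\qquad c_N=\sigma\beta_N^{N-1}.$$
All weights $V$ are Lipschitz and satisfy, for a fixed $C_0$,
$$C_0^{-1}\le V\le C_0,\qquad |\nabla V|\le C_0\quad\text{in }\Omega. \tag{V}$$

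**Theorem 1** ([EM, Theorem 1.1]). *Let $u_k\in C^1(\overline\Omega)$ be weak solutions of $-\Delta_Nu_k=V_ke^{u_k}$ in $\Omega$, where each $V_k$ satisfies (V). Assume*
$$\sup_k\int_\Omega e^{u_k}<\infty,\qquad \operatorname{osc}_{\partial\Omega}u_k\le M.$$
*Then, along a subsequence, one of the following holds.*

*(i) $u_k$ is bounded in $L^\infty_{\rm loc}(\Omega)$.*

*(ii) $u_k\to-\infty$ locally uniformly in $\Omega$.*

*(iii) There is a finite nonempty set $S\subset\Omega$ such that $u_k\to-\infty$ locally uniformly in $\Omega\setminus S$, and $V_ke^{u_k}\rightharpoonup c_N\sum_{p\in S}\delta_p$ as measures in $\Omega$.*

*If $\operatorname{osc}_{\partial\Omega}u_k=0$ for all $k$, the alternatives hold in $\overline\Omega$, still with $S\subset\Omega$.*

The application is to the mean field equation
$$-\Delta_Nv=\lambda\frac{Ve^v}{\int_\Omega Ve^v}\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega. \tag{MF}$$

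**Corollary 2** ([EM, Corollary 1.2]). *The solutions $v\in C^1(\overline\Omega)$ of (MF) are uniformly bounded when $V$ satisfies (V) and $\lambda$ ranges over a compact subset of $[0,\infty)\setminus\{c_N,2c_N,\dots\}$.*

Let $\mathfrak B_m(K)$ be the space of probability measures on $K$ supported on at most $m$ points, with the weak topology.

**Theorem 3** ([EM, Theorem 1.3]). *Let $\Omega$ be smooth, let $V$ satisfy (V), and let $m\ge1$. If $\mathfrak B_m(\overline\Omega)$ is not contractible, then for every $\lambda\in(mc_N,(m+1)c_N)$ problem (MF) has a solution in $C^{1,\theta}(\overline\Omega)$, for some $\theta\in(0,1)$.*

### Previous proofs

The interior alternative without quantization is due to Brezis and Merle [BM] for $N=2$, and to [AP, RW] in general. The proof of Theorem 1 in [EM] passes to a singular limiting solution and analyses it. It uses:

- the Brezis–Merle inequality for $\Delta_N$ with its sharp constant;
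- Serrin's local estimates and Harnack inequality [Se], extended to the boundary by reflection;
- interior and boundary $C^{1,\theta}$ estimates;
- the description of isolated singularities of $N$-harmonic functions, in the interior [Se, KV] and on the boundary [BV];
- compactness and uniqueness theorems for equations with measure data [BG, DHM].

The recent papers [ATW, AHWZ] reprove the Dirichlet case and extend it to singular weights. They also pass to a limiting solution, and use exponential estimates, $C^{1,\theta}$ estimates and uniqueness for measure data.

For interior points, Esposito and Lucia [EL1] show that the masses lie in $c_N\mathbb N$ without any boundary condition. In [EL2] they obtain the pointwise blow-up profile under bounded oscillation. These finer results rely on elliptic regularity theory and on the classification of entire solutions [E].

### What is new

The statements above are known. What is new is the proof of Theorem 1, given in full in §§2–4. It uses none of the results just listed. It solves no auxiliary boundary value problem and never takes a limit of the functions $u_k$. To my knowledge no earlier proof has these features. There are three steps.

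1. If a ball of radius $r$ carries little mass, then at its centre $u_k$ is within $C\log(1/r)$ of its boundary values.
2. On a long annulus around a concentration point, $\nabla u_k$ is therefore close on average to $\nabla\bigl(\beta\log\frac1{|x|}\bigr)$. At an interior point $\beta$ is determined by the mass. At a boundary point $\beta=0$.
3. This averaged information suffices to evaluate the Pohozaev identity with a logarithmic cutoff.

Section 5 derives Theorem 3 by the usual min-max scheme, with some shortcuts. That section does quote standard theorems, which are stated there.

### Borrowed ideas

Testing with truncations is as in [BG]. Lemma 4 is a level-set argument of De Giorgi–Stampacchia type, see [LU]. The choice of a good sphere in Lemma 5 is the Courant–Lebesgue device.

Computing the mass from a Pohozaev identity goes back to Y. Y. Li and Wolansky, see [Li]. Shifting its centre at a boundary point is taken from Robert and Wei [RoW], as in [EM].

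Lemma 7 uses a Caccioppoli inequality for a difference of solutions, with logarithmic cutoffs and with the radial part controlled by the flux. An interior inequality of this kind appears in [EL2, §2], a paper that also uses BMO bounds and Serrin's estimates.

## 2. Estimates for one solution

We use three standard inequalities for Lipschitz functions. The Sobolev embedding $W^{1,1}\subset L^{N/(N-1)}$ and Hölder's inequality give, for compactly supported $v$,
$$\int|v|\le C\,|\{v\ne0\}|\ \|\nabla v\|_{L^N}. \tag{1}$$
Morrey's inequality on a sphere, whose dimension is less than $N$, gives for a.e. $\rho$
$$\operatorname{osc}_{\partial B_\rho}v\le C\Bigl(\rho\int_{\partial B_\rho}|\nabla v|^N\Bigr)^{1/N}. \tag{2}$$
Let $\bar v(\rho)$ be the mean of $v$ on $\partial B_\rho$. Integration along rays and Hölder's inequality give, for $\rho<R$,
$$|\bar v(\rho)-\bar v(R)|\le\frac1\sigma\int_{B_R\setminus B_\rho}\frac{|\nabla v|}{|x|^{N-1}}\le C\,\|\nabla v\|_{L^N(B_R\setminus B_\rho)}\Bigl(\log\frac R\rho\Bigr)^{1-1/N}. \tag{3}$$

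For $\xi\in\mathbb R^N$ put
$$a(\xi)=|\xi|^{N-2}\xi,\qquad T(\xi)=a(\xi)\otimes\xi-\tfrac1N|\xi|^N\,\mathrm{Id}.$$
The matrix $T(\xi)$ is symmetric and trace-free. We have the elementary inequalities
$$(a(\xi)-a(\zeta))\cdot(\xi-\zeta)\ge c|\xi-\zeta|^N,\qquad |T(\xi)-T(\zeta)|\le C(|\xi|+|\zeta|)^{N-1}|\xi-\zeta|. \tag{4}$$

The divergence theorem holds on a bounded $C^2$ domain $D$ for every field in $C(\overline D)$ with bounded distributional divergence. To see this, test with $\min\{1,\operatorname{dist}(\cdot,\partial D)/\varepsilon\}$ and let $\varepsilon\to0$.

We now take $u_k$ as in Theorem 1 and usually omit the index $k$. Write
$$f=Ve^u,\qquad b=\max_{\partial\Omega}u,\qquad \Lambda=\sup_k\int_\Omega f_k<\infty .$$
Constants $c,C>0$ never depend on $k$. Testing the equation with $(\min_{\partial\Omega}u-u)^+$ shows that $u\ge\min_{\partial\Omega}u$. Together with the bound on $\int e^u$, this gives
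$$u\ge b-M\ \text{ in }\overline\Omega,\qquad b\le C. \tag{5}$$

**Lemma 4.** *There is $\varepsilon_0=\varepsilon_0(N,C_0)>0$ with the following property. If $D\subset\Omega$ is open, $u\le h$ on $\partial D$, and $\int_Df<\varepsilon_0$, then $u\le h+1$ in $\overline D$.*

*Proof.* Suppose $H=\max_{\overline D}u>h+1$. For $H-1\le t<H$ let
$$\phi=(u-t)^+\mathbf 1_D,\qquad I(t)=\int\phi>0 .$$
Then $I$ is Lipschitz and $-I'(t)=|\{\phi>0\}|$ for a.e. $t$. Testing the equation with $\phi$ gives $\int|\nabla\phi|^N=\int f\phi\le C_0e^HI$. By (1),
$$I\le C(-I')\,(e^HI)^{1/N},\qquad\text{that is,}\qquad -(I^{1/N})'\ge c\,e^{-H/N}.$$
Integrating over $(H-1,H)$, we obtain
$$c^N\le e^HI(H-1)\le e^H\,|D\cap\{u>H-1\}|\le eC_0\int_Df .$$
This is a contradiction if $\varepsilon_0=c^N/(eC_0)$. ∎

**Lemma 5.** *If $x\in\overline\Omega$, $0<r\le\frac12$ and $\int_{\Omega\cap B_{2r}(x)}f<\varepsilon_0$, then $|u(x)-b|\le C\log(1/r)$.*

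*Proof.* The lower bound follows from (5). For the upper bound, take $x=0$ and put $\ell=\log(1/r)$. For $t>0$ let $v=\min\{(u-b)^+,t\}$, extended by zero outside $\Omega$. Testing with $v$ gives
$$\int|\nabla v|^N\le\Lambda t.$$
Hence there is $\rho\in(r,2r)$ for which (2) holds and $\rho\int_{\partial B_\rho}|\nabla v|^N\le2\Lambda t$.

Apply (3) with $R=1+\operatorname{diam}\Omega$, for which $\bar v(R)=0$. With (2) this gives
$$\max_{\partial B_\rho}v\le\bar v(\rho)+\operatorname{osc}_{\partial B_\rho}v\le C\,t^{1/N}\ell^{1-1/N},$$
where $C$ does not depend on $t$. Choose $t=K\ell$, with the constant $K$ so large that the right side is less than $t$. Then $u\le b+K\ell$ on the whole boundary of $\Omega\cap B_\rho$. Lemma 4 gives $u(0)\le b+K\ell+1$. ∎

**Lemma 6** (Pohozaev identity). *Let $P=T(\nabla u)+f\,\mathrm{Id}$, and let $\nu$ be the outer unit normal. For every Lipschitz vector field $X$,*
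$$\int_\Omega P:DX+\int_\Omega f\,X\cdot\nabla\log V=\int_{\partial\Omega}PX\cdot\nu .$$

*Proof.* Keep $f$ fixed. By convexity, $u$ minimizes $\int_\Omega(\frac1N|\nabla v|^N-fv)$ among functions with the same boundary values. For $X\in C_c^\infty(\Omega;\mathbb R^N)$ and small $|t|$, take $v_t=u\circ(\mathrm{id}+tX)^{-1}$. A change of variables gives
$$\int|\nabla v_t|^N=\int\bigl|(\mathrm{Id}+tDX)^{-\top}\nabla u\bigr|^N\det(\mathrm{Id}+tDX).$$
Differentiating the functional at $t=0$ yields $\int T(\nabla u):DX=\int fX\cdot\nabla u$.

Since $\nabla f=f\nabla u+f\nabla\log V$, this says that $\operatorname{div}P=f\nabla\log V$ in distributions. As $P$ is continuous on $\overline\Omega$, the divergence theorem applies to $PX$ for every Lipschitz $X$. ∎

## 3. The mass at a point

Pass to a subsequence such that $f_k\,dx\rightharpoonup\mu$ in $C(\overline\Omega)^*$. Fix a point of $\overline\Omega$, take it as the origin, and put $\alpha=\mu(\{0\})$. We treat two cases together.

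- **Interior case:** $0\in\Omega$. Define $\beta\ge0$ by $\sigma\beta^{N-1}=\alpha$.
- **Boundary case:** $0\in\partial\Omega$, and $u_k=b_k$ on $\partial\Omega$ for all $k$. Define $\beta=0$.

Put
$$g=\beta\log\frac1{|x|},\qquad w=u-b-g .$$
In the boundary case extend $w$ by zero outside $\Omega$. This extension is Lipschitz.

Choose $L=L_k\to\infty$ so slowly that, as $k\to\infty$,
$$\int_{\Omega\cap B_\rho}f=\alpha+o(1)\quad\text{uniformly for }e^{-L^2}\le\rho\le e^{-L}. \tag{6}$$
This is possible by a diagonal argument. Indeed, for all but countably many fixed $L$, the masses of the two extreme balls converge to their $\mu$-measures, and both of these tend to $\alpha$ as $L\to\infty$.

For fixed $1<s<t$ define
$$A(s,t)=\{x\in\Omega:\ e^{-tL}<|x|<e^{-sL}\}.$$
In this section $k$ is large and constants may depend on $s,t$. We have
$$\int_{A(s,t)}f=o(1),\qquad \int_{A(s,t)}|x|^{-N}\le CL,\qquad \sup_{A(s,t)}|w|\le CL. \tag{7}$$
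The last bound follows from Lemma 5 with $r=|x|/4$, which applies by (6).

**Lemma 7.** *For fixed $1<s<t$, we have $\displaystyle\int_{A(s,t)}|\nabla w|^N=o(L)$.*

*Proof.* Fix $1<s'<s$ and $t'>t$, and let $A'=A(s',t')$. Take $\chi\in C_c^\infty(s',t')$ with $0\le\chi\le1$ and $\chi=1$ on $[s,t]$. Put
$$\psi=\chi\Bigl(\frac1L\log\frac1{|x|}\Bigr),\qquad Z=a(\nabla u)-a(\nabla g),\qquad G=|\nabla w|+\frac1{|x|}.$$
Then $|\nabla\psi|\le C/(L|x|)$ and $|Z|\le CG^{N-1}$. Since $a(\nabla g)=-\beta^{N-1}x/|x|^N$, we have $-\operatorname{div}Z=f$ in $\Omega\setminus\{0\}$.

In both cases $\psi^Nw$ vanishes on $\partial\Omega$ and near $0$, so it is an admissible test function. By (7), $\int\psi^Nfw=o(L)$. Hence (4) gives
$$c\int_{A'}\psi^N|\nabla w|^N\le o(L)+|Q|,\qquad\text{where}\quad Q=\int_{A'}w\,Z\cdot\nabla(\psi^N). \tag{8}$$
We estimate $Q$ twice.

*First estimate.* By (7), $|w||\nabla\psi|\le C/|x|$, so $|Q|\le C\int_{A'}(\psi G)^{N-1}|x|^{-1}$. Young's inequality, (7) and (8) give $\int_{A(s,t)}G^N\le CL$. Since $s$ and $t$ were arbitrary, we also have
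$$\int_{A'}G^N\le CL. \tag{9}$$

*Second estimate.* Let $e^{-t'L}<\rho<e^{-s'L}$, $S_\rho=\Omega\cap\partial B_\rho$ and $n=x/|x|$. We claim that, uniformly in $\rho$,
$$\Bigl|\int_{S_\rho}w\,Z\cdot n\Bigr|\le o(L)+\bigl(\operatorname{osc}_{\partial B_\rho}w\bigr)\int_{S_\rho}|Z|. \tag{10}$$
In the boundary case this holds because $\partial B_\rho$ contains a point outside $\Omega$, where $w=0$. In the interior case, the divergence theorem, the choice of $\beta$ and (6) give
$$\int_{\partial B_\rho}Z\cdot n=\alpha-\int_{B_\rho}f=o(1).$$
Subtract from $w$ one of its values on $\partial B_\rho$. That value is $O(L)$, so the integral in (10) changes by $o(L)$. This proves (10).

By (2) and Hölder's inequality, the last term of (10) is at most $C\rho\int_{S_\rho}G^N$ for a.e. $\rho$. Since $\psi$ is radial, (9) gives
$$|Q|\le\int_{e^{-t'L}}^{e^{-s'L}}\frac{C}{L\rho}\Bigl(o(L)+\rho\int_{S_\rho}G^N\Bigr)d\rho=o(L)+\frac CL\int_{A'}G^N=o(L).$$
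Inserting this in (8) proves the lemma. ∎

**Proposition 8.** *In the boundary case, $\alpha=0$. In the interior case, if $\alpha>0$, then $\alpha=c_N$ and $b_k\to-\infty$.*

*Proof.* Let $R=e^{-2L}$, $A=A(2,3)$ and
$$\eta=\min\Bigl\{1,\ \frac1L\log^+\frac R{|x|}\Bigr\}.$$
Thus $\eta$ vanishes outside $B_R$, and $\nabla\eta=-\mathbf 1_A\,x/(L|x|^2)$ in $\Omega$. We apply Lemma 6 to $X=\eta(x)(x-y)$, choosing $y=y_k$ so that the boundary term vanishes.

*Choice of $y$.* In the interior case take $y=0$. In the boundary case $\nabla u$ is normal to $\partial\Omega$, so on $\partial\Omega$
$$PX\cdot\nu=W\,(x-y)\cdot\nu,\qquad W=\eta\Bigl(\frac{N-1}N|\nabla u|^N+f\Bigr).$$
Here $W\ge0$, and $W>0$ near $0$. On $\partial\Omega\cap B_R$ we have $\nu(0)\cdot\nu\ge\frac12$ and $|x\cdot\nu|\le CR^2$, because $\partial\Omega$ is $C^2$. So the boundary term vanishes for
$$y=\frac{\int_{\partial\Omega}W\,x\cdot\nu}{\int_{\partial\Omega}W\,\nu(0)\cdot\nu}\ \nu(0),\qquad\text{and}\qquad |y|\le Ce^{-4L}.$$
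In both cases $|X|\le2R$ everywhere, and $|x-y|\le2|x|$ on $A$.

*The mass.* Since $\operatorname{tr}P=Nf$, Lemma 6 reads
$$N\int_\Omega\eta f+\int_\Omega fX\cdot\nabla\log V=\frac1L\int_A\frac{[P(x-y)]\cdot x}{|x|^2}. \tag{11}$$
The left side tends to $N\alpha$, by (6) and (V). By (4), (7), Hölder's inequality and Lemma 7,
$$\int_A|P-T(\nabla g)|\le C\int_Af+C\|\nabla w\|_{L^N(A)}\bigl(\|\nabla w\|_{L^N(A)}+\|\nabla g\|_{L^N(A)}\bigr)^{N-1}=o(L).$$
So on the right of (11) we may replace $P$ by $T(\nabla g)$, with an error $o(1)$.

In the boundary case $T(\nabla g)=0$, and therefore $\alpha=0$. In the interior case the new integrand is $\frac{N-1}N\beta^N|x|^{-N}$, and $\int_A|x|^{-N}=\sigma L$. Therefore
$$N\alpha=\frac{N-1}N\,\sigma\beta^N=\frac{N-1}N\,\beta\,\alpha .$$
If $\alpha>0$, this gives $\beta=\beta_N$ and $\alpha=c_N$.

*The boundary values.* Suppose we are in the interior case with $\alpha>0$. Since $\beta=\beta_N>N$, we can fix $t>2$ such that $\delta=\beta(t-2)-Nt>0$.

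By (5), $\bar w(R)\ge-M-2\beta L$. By (3) and Lemma 7 on $A(2,t+1)$, we have $\bar w(\rho)=\bar w(R)+o(L)$ uniformly for $e^{-(t+1)L}<\rho<e^{-tL}$. For these $\rho$ it follows that
$$\bar u(\rho)\ge b+\beta(t-2)L-o(L).$$
Jensen's inequality on each sphere, with $|A(t,t+1)|\ge ce^{-NtL}$, now gives
$$C\ge\int_{A(t,t+1)}e^u\ge c\,e^{\,b+\delta L-o(L)} .$$
Hence $b_k\to-\infty$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The set $\Sigma=\{p\in\overline\Omega:\mu(\{p\})\ge\varepsilon_0\}$ is finite. If $q\in\overline\Omega\setminus\Sigma$, then $\mu(\overline{B_{3r}(q)})<\varepsilon_0$ for some $r\le\frac12$. For large $k$, Lemma 5 then applies at every point of $\overline\Omega\cap B_r(q)$. Thus
$$u_k-b_k\ \text{ is uniformly bounded on each compact subset of }\overline\Omega\setminus\Sigma. \tag{12}$$
By (5) we may assume that $b_k$ either is bounded or tends to $-\infty$. Let $S=\Sigma\cap\Omega$.

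If $S=\emptyset$, then (12) gives (i) or (ii), respectively.

If $S\ne\emptyset$, then $b_k\to-\infty$ by Proposition 8. By (12), $u_k\to-\infty$ locally uniformly in $\overline\Omega\setminus\Sigma$, so $\mu$ is supported in $\Sigma$. Each point of $S$ has mass $c_N$ by Proposition 8. This is (iii).

If $\operatorname{osc}_{\partial\Omega}u_k=0$ for all $k$, the boundary case of Proposition 8 gives $\Sigma=S$. The same conclusions then hold in $\overline\Omega$. ∎

*Proof of Corollary 2.* Suppose that $v_k$ solve (MF) with data $\lambda_k,V_k$ as in the statement, and that $\|v_k\|_\infty\to\infty$. We may assume $\lambda_k>0$, since $\lambda=0$ forces $v=0$. Apply the preceding proof to
$$u_k=v_k+b_k,\qquad b_k=\log\lambda_k-\log\int_\Omega V_ke^{v_k}.$$
If $\Sigma\ne\emptyset$, then $\lambda_k=\int f_k\to c_N\,\#\Sigma$, which is excluded. So $\Sigma=\emptyset$, and (12) bounds a subsequence of $v_k$ on $\overline\Omega$. This is a contradiction. ∎

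## 5. Proof of Theorem 3

We follow the min-max scheme of [DJLW, DM], also used in [EM], with Struwe's monotonicity trick [St]. Step 1 is a quick proof of a retraction property from [BJMR]; for the Veronese embedding of barycenter spaces, compare [KK, Remark 5.1]. Step 2 is a concentration–compactness form of the improved Moser–Trudinger inequality of Aubin and of Chen and Li [CL].

Let $\mathcal H=W_0^{1,N}(\Omega)$, with norm $\|v\|=\|\nabla v\|_{L^N}$. Let $\mathcal P$ be the compact metrizable space of probability measures on $\overline\Omega$, and write $\mathfrak B=\mathfrak B_m(\overline\Omega)$. Put
$$E(v)=\frac{\|v\|^N}N,\qquad F(v)=\log\int_\Omega Ve^v,\qquad J_\lambda=\frac E\lambda-F,\qquad \pi(v)=\frac{Ve^v\,dx}{\int_\Omega Ve^v}\in\mathcal P.$$
We quote four standard facts.

**(M)** Moser's inequality [Mo]: $\log\int_\Omega e^v\le E(v)/c_N+C$ on $\mathcal H$. Consequently $\pi$ is continuous, $F$ is $C^1$, and $F'$ maps bounded sets to relatively compact sets.

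**(R)** If $v\in\mathcal H$ and $\Delta_Nv\in L^2$, then $v$ is bounded [LU]. If moreover $\Delta_Nv\in L^\infty$, then $v\in C^{1,\theta}(\overline\Omega)$ for some $\theta\in(0,1)$ [Lie].

**(T)** Compact smooth manifolds with boundary, and compact semialgebraic sets, are homeomorphic to finite polyhedra [Mu, BCR]. Polynomial images of semialgebraic sets are semialgebraic [BCR]. A subset of Euclidean space homeomorphic to a finite polyhedron is a retract of an open neighbourhood [H, Appendix].

**(D)** Deformation lemma [W, Lemma 2.3]. Let $J\in C^1(\mathcal H)$, $c\in\mathbb R$, and let $\mathcal A\subset\mathcal H$ be bounded. Suppose no bounded sequence satisfies $J'(v_j)\to0$. Then there are $\varepsilon>0$ and a continuous $\zeta:\mathcal H\to\mathcal H$ such that $J\circ\zeta\le J$, $\zeta=\mathrm{id}$ on $\{J\le c-1\}$, and $J\circ\zeta\le c-\varepsilon$ on $\mathcal A\cap\{J\le c+\varepsilon\}$.

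By (M) and (4), a bounded sequence with $J_\lambda'(v_j)\to0$ has a convergent subsequence. Its limit solves (MF), and lies in $C^{1,\theta}(\overline\Omega)$ by (M) and (R). It suffices to find such a sequence. Fix $mc_N<\lambda_-<\lambda_+<(m+1)c_N$.

**Step 1. $\mathfrak B$ is a retract of an open set $U\subset\mathcal P$.**

In this step identify $\overline\Omega$ with a finite polyhedron in some Euclidean space. Let $\mathcal M$ be the continuous map that sends a measure in $\mathcal P$ to its moments of degree at most $2m$.

This map is injective on the compact set $\mathfrak B$, because polynomials of that degree interpolate arbitrary values at $2m$ points. The set $\mathcal M(\mathfrak B)$ is a polynomial image of a compact polyhedron, namely the set of weights and points. By (T), it is a retract of an open neighbourhood. Let $U$ be the preimage of this neighbourhood under $\mathcal M$. Composing $\mathcal M$, the retraction, and $(\mathcal M|_{\mathfrak B})^{-1}$ retracts $U$ onto $\mathfrak B$.

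**Step 2. There is $\ell>0$ such that $J_{\lambda_+}(v)\le-\ell$ implies $\pi(v)\in U$.**

Let $J_{\lambda_+}(v_j)\to-\infty$. Then $n_j=\|v_j\|\to\infty$ by (M). Along a subsequence, $\pi(v_j)\to\gamma$ and $n_j^{-N}|\nabla v_j|^Ndx\to\kappa$ in $\mathcal P$. It suffices to show that $\gamma\in\mathfrak B$.

Let $q\in\operatorname{supp}\gamma$, and let $0\le\chi\le1$ be a smooth cutoff equal to $1$ on a ball $B$ about $q$. Put $z_j=(v_j-n_j^{3/2})^+$. Since $z_j\le n_j^{-3/2}v_j^2$, Sobolev's inequality gives $\|z_j\|_{L^N}=o(n_j)$. Hence
$$\|\chi z_j\|^N\le n_j^N\Bigl(\int\chi^Nd\kappa+o(1)\Bigr).$$
As $\liminf\pi(v_j)(B)>0$, inequality (M) gives
$$\frac{n_j^N}{N\lambda_+}\le F(v_j)\le C+n_j^{3/2}+\log\int_\Omega e^{\chi z_j}\le\frac{n_j^N}{Nc_N}\Bigl(\int\chi^Nd\kappa+o(1)\Bigr).$$
Letting $j\to\infty$ and then shrinking the support of $\chi$, we find $\kappa(\{q\})\ge c_N/\lambda_+>1/(m+1)$. So there are at most $m$ such points $q$.

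**Step 3. Test functions.**

For small $\delta>0$, the set $K=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$ is a deformation retract of $\overline\Omega$. So the inclusion of $Y=\mathfrak B_m(K)$ in $\mathfrak B$ is a homotopy equivalence. By the hypothesis and Step 1, the inclusion $Y\to U$ is not null-homotopic.

For $L>0$ and $\gamma\in Y$, set
$$g_L(x)=\beta_N\min\Bigl\{L,\log^+\frac\delta{|x|}\Bigr\},\qquad \Phi_L(\gamma)(x)=\log\int e^{g_L(x-q)}\,d\gamma(q).$$
The map $\Phi_L:Y\to\mathcal H$ is continuous, by continuity of translations in $W^{1,N}$.

At almost every point, $\nabla\Phi_L(\gamma)$ is a convex combination of at most $m$ translates of $\nabla g_L$. Also $g_L=\beta_NL$ on a ball of radius $\delta e^{-L}$. Hence, for large $L$,
$$E(\Phi_L(\gamma))\le\frac{m\sigma\beta_N^N}NL=mc_N\frac{NL}{N-1},\qquad F(\Phi_L(\gamma))\ge(\beta_N-N)L-C=\frac{NL}{N-1}-C .$$
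So there is $L_0$ such that $J_{\lambda_+}\circ\Phi_L\le J_{\lambda_-}\circ\Phi_L\le-\ell-1$ for all $L\ge L_0$. Put $\Phi=\Phi_{L_0}$.

After normalization, $e^{g_L}-1$ is an approximate identity as $L\to\infty$. Thus $\pi(\Phi_L(\gamma))\to V\gamma/\int V\,d\gamma$, uniformly on $Y$. The maps $\gamma\mapsto V^s\gamma/\int V^sd\gamma$, $0\le s\le1$, join this limit to the inclusion. Letting $L$ run from $L_0$ to $\infty$ and using Step 2, we conclude that $\pi\circ\Phi:Y\to U$ is not null-homotopic.

**Step 4. Min-max.**

Let $\Gamma$ be the set of continuous maps from the cone over $Y$ to $\mathcal H$ that equal $\Phi$ on $Y$. It is nonempty because $\mathcal H$ is a vector space. For $\lambda\in[\lambda_-,\lambda_+]$ put
$$c(\lambda)=\inf_{h\in\Gamma}\max J_\lambda\circ h .$$
Then $c(\lambda)\ge-\ell$, since otherwise some $\pi\circ h$ would be a null-homotopy of $\pi\circ\Phi$ in $U$. The function $c$ is nonincreasing, hence differentiable almost everywhere.

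Let $\lambda\in(\lambda_-,\lambda_+)$ be a point of differentiability. Take $\lambda_j\uparrow\lambda$ and put $\varepsilon_j=\lambda_j^{-1}-\lambda^{-1}>0$. Choose $h_j\in\Gamma$ on whose image
$$J_\lambda+\varepsilon_jE=J_{\lambda_j}\le c(\lambda_j)+\varepsilon_j\le c(\lambda)+C\varepsilon_j .$$
Every point of this image either satisfies $J_\lambda\le c(\lambda)-\varepsilon_j$ or lies in $\mathcal A=\{E\le C+1\}$.

Suppose no bounded sequence satisfies $J_\lambda'(v_j)\to0$. Then (D) gives, for large $j$, a map $\zeta\circ h_j\in\Gamma$ with $\max J_\lambda\circ\zeta\circ h_j<c(\lambda)$. This is impossible. So (MF) has a $C^{1,\theta}(\overline\Omega)$ solution for almost every $\lambda\in(mc_N,(m+1)c_N)$.

Finally, for any $\lambda$ in this interval, take solutions $v_j$ with parameters $\lambda_j\to\lambda$. By Corollary 2,
$$\|v_j\|^N\le\lambda_j\|v_j\|_\infty\le C.$$
So $(v_j)$ is bounded and $J_\lambda'(v_j)\to0$, as required. ∎
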